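# A divergence formula for the quadratic Poisson Gel'fand–Kirillov problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Launois–Lecoutre theorem that torus-invariant Poisson prime quotients of iterated Poisson–Ore extensions have Poisson affine fraction fields. Each generator $x$ is replaced, in turn, by $x+\rho^{-1}\operatorname{div}\delta$. The proof needs neither higher derivations nor local nilpotence, so both hypotheses disappear. We also correct the statement. As printed, it is false over every imperfect field. Its conclusion holds exactly when the fraction field is separable over the ground field, which is automatic over a perfect field.

## 1. Introduction

Let $K$ be an infinite field of any characteristic. All derivations and brackets are $K$-linear, and $\operatorname{ad}_a=\{a,-\}$. A derivation $E$ is *Poisson* if $[E,\operatorname{ad}_a]=\operatorname{ad}_{Ea}$ for all $a$. A *Poisson prime* of a Poisson algebra $A$ is a prime ideal $P$ with $\{A,P\}\subseteq P$. A *Poisson affine field* is a rational function field $K(Z_1,\dots,Z_m)$ with $\{Z_i,Z_j\}=\mu_{ij}Z_iZ_j$, where $\mu_{ij}\in K$.

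Let $A=K[X_1,\dots,X_n]$ be a polynomial Poisson algebra, and let $(\lambda_{ij})$ be a skew-symmetric matrix over $K$ with zero diagonal. We assume the following.

- **(H1)** For $j<i$, we have $\{X_i,X_j\}-\lambda_{ij}X_iX_j\in K[X_1,\dots,X_{i-1}]$.
- **(H2)** The torus $H=(K^\times)^r$ acts on $A$ by Poisson automorphisms, and $X_j$ is an eigenvector of weight $f_j\in\mathbb Z^r$.
- **(H3)** There are $\gamma_1,\dots,\gamma_n\in K^r$ such that the dot products $e_{ij}=(\gamma_i|f_j)\in K$ satisfy $e_{ij}=\lambda_{ij}$ for $j<i$, and $e_{ii}\ne0$.

Condition (H1) says that $A$ is an iterated Poisson–Ore extension $K[X_1][X_2;\alpha_2,\delta_2]_P\cdots[X_n;\alpha_n,\delta_n]_P$ with $\alpha_i(X_j)=\lambda_{ij}X_j$.

### Previous results

Goodearl and Launois [GL] treated characteristic zero with locally nilpotent $\delta_i$, using a Poisson version of Cauchon's deleting derivation homomorphism. They showed that $\operatorname{Frac}A$ is a Poisson affine field. For Poisson prime quotients they obtained Poisson affine fields over extensions of $K$.

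The main theorem of Launois and Lecoutre [LL1, Theorem 1.1 = Theorem 3.8] asserts, in any characteristic:

> For every $H$-invariant Poisson prime $P$ of $A$, the field $\operatorname{Frac}(A/P)$ is a Poisson affine field over $K$ in at most $n$ variables.

They assume (H1)–(H3) with $\gamma_i\in\mathbb Z^r$, and that $K$ is algebraically closed or $K^\times$ has an element of infinite order. They also assume that each $\delta_i$ extends to an iterative, locally nilpotent higher skew Poisson derivation, compatible with the $\alpha_k$ and with $H$. They describe the existence of these higher derivations as the hypothesis that is difficult to check.

Their proof has three stages:

1. Construct an equivariant deleting derivation isomorphism from the higher derivations.
2. Show that the hypotheses survive a reordering of the variables, and reduce to a Poisson affine space by a triple induction.
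3. Classify the invariant Poisson primes of that space, using Vancliff's description of the Poisson ideals of a Poisson torus.

The later paper [LL2] recasts the reduction as an algorithm built on the same isomorphism. For $P=0$, in characteristic zero and with locally nilpotent $\delta_i$, Goodearl and Yakimov [GY, §5] give another construction through Poisson unique factorisation. These are the simplest approaches I know of.

### What is new

An extension $F/K$ is *separable* if $\operatorname{char}K=0$, or if $\operatorname{char}K=p$ and the $p$-th powers of any $K$-linearly independent family in $F$ are again $K$-linearly independent. This is Mac Lane's form of the definition [La, Ch. VIII, §4]. Every extension of a perfect field is separable, and so is every purely transcendental extension.

**Theorem.** *Assume (H1)–(H3). Let $P$ be an $H$-invariant Poisson prime of $A$, let $F=\operatorname{Frac}(A/P)$, and let $x_i\in F$ be the image of $X_i$.*

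*(a) There are elements $z_i\in x_i+K(x_1,\dots,x_{i-1})$ with $\{z_i,z_j\}=\lambda_{ij}z_iz_j$ for all $i,j$. In particular, the nonzero $z_i$ generate $F$ over $K$.*

*(b) If $F/K$ is separable, for example if $K$ is perfect, then the nonzero $z_i$ are algebraically independent. Hence $F$ is the Poisson affine field defined by a principal submatrix of $(\lambda_{ij})$.*

A Poisson affine field is purely transcendental over $K$, so it is separable. Therefore **$F$ is a Poisson affine field if and only if $F/K$ is separable.**

Separability is not mentioned in [LL1], and Section 3 shows that the statement there is false without it. The Theorem proves that statement in every case in which it is true. It does so with no hypothesis of higher derivations or local nilpotence.

The proof replaces all three stages above by one induction inside $F$, with no case distinctions. Its new ingredient is the explicit formula (7).

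Some of the other ingredients have precedents. The derivation $E-z^{-1}\operatorname{ad}_z$ appears in [GL, Lemma 1.2]. A substitution $x\mapsto x+d$ appears in [GL, Proposition 1.3], where $d$ is extracted from a nonzero invariant prime, if there is one. Working upwards from the first variable is also the strategy of [GY], and of Jordan [J] for quantum Ore extensions without local nilpotence. The divergence identities below are classical; see [LPV, Ch. 4]. We prove everything we use from these sources.

## 2. Proof of the Theorem

Put $F_i=K(x_1,\dots,x_i)$, so that $F_0=K$ and $F_n=F$. We repeatedly use the fact that a derivation of a field is determined by its values on generators.

### Step 1. The torus gives derivations

Grade $A$ by $\deg X_j=f_j$. Since $K$ is infinite, the homogeneous components $A_f$ are the weight spaces of $H$. Hence $P$ is a graded ideal and $\{A_f,A_g\}\subseteq A_{f+g}$.

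Let $E_i$ act on $A_f$ as multiplication by $(\gamma_i|f)$. This is a Poisson derivation of $A$ that preserves $P$. We thus get commuting Poisson derivations $E_1,\dots,E_n$ of $F$ with $E_ix_j=e_{ij}x_j$.

We shall construct $z_1,\dots,z_n$ successively so that

$$
z_i\in x_i+F_{i-1},\qquad E_kz_i=e_{ki}z_i\ \ (\text{all }k),\qquad \{z_i,z_j\}=\lambda_{ij}z_iz_j\ \ (j<i). \tag{1}
$$

### Step 2. Partial derivatives and divergence

Suppose that $z_1,\dots,z_m$ satisfy (1), where $0\le m\le n$. Put $L=F_m$ and $S=\{j\le m: z_j\neq0\}$. Then $L=K(z_j:j\in S)$, and $L$ is stable under the bracket and under every $E_k$. All sums in this step run over $S$.

For $j,k\in S$,

$$
\bigl(E_j-z_j^{-1}\operatorname{ad}_{z_j}\bigr)(z_k)=(e_{jk}-\lambda_{jk})\,z_k .
$$

By (H3), the matrix $(e_{jk}-\lambda_{jk})_{j,k\in S}$ is triangular with nonzero diagonal entries $e_{jj}$, so it is invertible. Taking $K$-linear combinations therefore gives derivations $\partial_j$ of $L$, for $j\in S$, with

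$$
\partial_jz_j=z_j,\qquad \partial_jz_k=0\quad(k\ne j).
$$

This does not require the $z_j$ to be algebraically independent.

The $\partial_j$ commute. Every derivation $D$ of $L$ can be written uniquely as $D=\sum_j a_j\partial_j$, with $a_j=D(z_j)/z_j$. Define

$$
\operatorname{div}D=\sum_j\partial_j(a_j)\in L .
$$

For $a\in L$ and derivations $D,D'$ of $L$, we have

$$
\operatorname{div}(aD)=a\operatorname{div}D+D(a), \tag{2}
$$

$$
\operatorname{div}[D,D']=D(\operatorname{div}D')-D'(\operatorname{div}D), \tag{3}
$$

$$
\operatorname{div}E_k=0,\qquad \operatorname{div}\operatorname{ad}_a=0. \tag{4}
$$

Identity (2) is the Leibniz rule.

For (3), write $D'=\sum_j b_j\partial_j$. Then $[D,D']=\sum_j(Db_j-D'a_j)\partial_j$, and

$$
\sum_j\partial_j(Db_j)=D(\operatorname{div}D')+\sum_{j,k}(\partial_ja_k)(\partial_kb_j).
$$

The double sum is unchanged when $D$ and $D'$ are exchanged, so it cancels in $\operatorname{div}[D,D']$.

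For (4), the derivation $E_k=\sum_j e_{kj}\partial_j$ has constant coefficients. Also $\{a,z_k\}=z_k\sum_j\lambda_{jk}\partial_ja$, since both sides are derivations in $a$ that agree on the generators. So $\operatorname{div}\operatorname{ad}_a=\sum_{j,k}\lambda_{jk}\partial_k\partial_ja$. This vanishes because $\lambda_{jk}=-\lambda_{kj}$ and $\lambda_{jj}=0$.

### Step 3. The next generator

Suppose that $m<n$, and let $i=m+1$. Put

$$
x=x_i,\qquad E=E_i,\qquad \rho=e_{ii}\ne0,\qquad \delta=\operatorname{ad}_x-xE .
$$

For $j<i$, (H1) and (H3) give $\delta(x_j)=\{x_i,x_j\}-\lambda_{ij}x_ix_j\in L$. So the derivation $\delta$ of $F$ preserves $L$.

We need two commutators. First, $E_k$ is Poisson and commutes with $E$, so

$$
[E_k,\delta]=\operatorname{ad}_{E_kx}-(E_kx)E=e_{ki}\,\delta. \tag{5}
$$

In particular $[E,\delta]=\rho\delta$.

Second, let $a\in L$. Since $\{x,a\}=\delta a+xEa$, the Jacobi and Leibniz rules give

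$$
\begin{aligned}
[\operatorname{ad}_x,\operatorname{ad}_a]&=\operatorname{ad}_{\{x,a\}}=\operatorname{ad}_{\delta a}+x\operatorname{ad}_{Ea}+(Ea)(\delta+xE),\\
[xE,\operatorname{ad}_a]&=x\operatorname{ad}_{Ea}+(\delta a+xEa)E .
\end{aligned}
$$

Subtracting yields the usual identity for a Poisson–Ore extension [Oh]:

$$
[\delta,\operatorname{ad}_a]=\operatorname{ad}_{\delta a}+(Ea)\,\delta-(\delta a)\,E. \tag{6}
$$

Now restrict (5) and (6) to $L$ and take divergences, using (2)–(4). Write $d=\operatorname{div}\delta\in L$. From (5) we get

$$
E_kd=e_{ki}\,d .
$$

The left side of (6) has divergence $-\{a,d\}=\{d,a\}$. So (6) gives

$$
\{d,a\}=(Ea)\,d+\delta(Ea)-E(\delta a)=(Ea)\,d-\rho\,\delta a .
$$

Define

$$
\boxed{\,z_i=x+\rho^{-1}\operatorname{div}\delta\,}. \tag{7}
$$

Then $z_i\in x_i+L$ and $E_kz_i=e_{ki}z_i$ for all $k$. For $a\in L$,

$$
\{z_i,a\}=(xEa+\delta a)+(\rho^{-1}d\,Ea-\delta a)=z_i\,Ea .
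$$

Taking $a=z_j$ with $j<i$ gives $\{z_i,z_j\}=e_{ij}z_iz_j=\lambda_{ij}z_iz_j$. Thus $z_i$ satisfies (1). This completes the induction and proves (a).

### Step 4. Algebraic independence

Assume that $F/K$ is separable. Step 2 with $m=n$ gives derivations $\partial_j$ of $F$, for $j\in S=\{j:z_j\ne0\}$.

Suppose that $g(z)=0$ for some nonzero $g\in K[Z_j:j\in S]$, and choose $g$ of least total degree. It is not constant. Applying $z_j^{-1}\partial_j$ shows that $\partial g/\partial Z_j$ also vanishes at $z$. By minimality, every $\partial g/\partial Z_j$ is the zero polynomial. In characteristic zero this is a contradiction.

In characteristic $p$ it means that $g=\sum_{u\in U}c_uZ^{pu}$, where $U$ is a finite set of multi-indices and all $c_u\ne0$. So the $p$-th powers of the family $(z^u)_{u\in U}$ are linearly dependent over $K$. By separability, the family $(z^u)_{u\in U}$ is itself linearly dependent. This gives a nonzero relation of degree at most $(\deg g)/p<\deg g$, again a contradiction. This proves (b). ∎

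## 3. Separability cannot be omitted

**Proposition.** *Over every imperfect field $K$, there are $A$, $H$ and $P$ satisfying all the hypotheses of [LL1, Theorem 3.8] such that $\operatorname{Frac}(A/P)$ is not a Poisson affine field.*

*Proof.* Let $p=\operatorname{char}K$ and choose $c\in K\setminus K^p$. Roots of unity in $K$ are $p$-th powers, so $c$ has infinite order in $K^\times$. Thus $K$ is one of the fields allowed in [LL1].

Let $A=K[X_1,X_2]$ with $\{X_2,X_1\}=X_1X_2$. Let $H=K^\times$, with $f_1=f_2=1$ and $\gamma_1=\gamma_2=1$. Then (H1)–(H3) hold. Since $\delta_2=0$, the sequence $(\mathrm{id},0,0,\dots)$ satisfies all the requirements of [LL1] on higher derivations. Put

$$
P=(X_2^p-cX_1^p).
$$

The generator is homogeneous. It is irreducible because $T^p-c$ is irreducible over $K$. It is Poisson central because derivations kill $p$-th powers. So $P$ is an $H$-invariant Poisson prime.

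The field $\operatorname{Frac}(A/P)$ has transcendence degree one over $K$, and in it $\{x_2,x_1\}=x_1x_2\ne0$. But a Poisson affine field of transcendence degree one has zero bracket. ∎

The error lies in [LL1, Lemma 3.4], which asserts that no nonconstant Poisson central Laurent monomial is fixed by $H$. Its proof uses an equality in $K$ as an equality of integer exponents. For the Poisson plane above, over any field of characteristic $p$, the monomial $(X_2/X_1)^p$ is both central and fixed. So that argument also has a gap over perfect fields of positive characteristic, where Section 2 shows that the theorem is nevertheless true.

The application in [LL1] to determinantal ideals is unaffected. Those ideals remain prime over $\overline K$, so the corresponding fraction fields are separable over $K$.

## 4. An example and a remark

**Example.** Take the $2\times2$ Poisson matrices of [LL1, §4.2], with $\operatorname{char}K\ne2$ and $P=0$. For the first three variables $\delta$ vanishes on $L$, so $z_1,z_2,z_3$ are $X_{11},X_{12},X_{21}$. For the last variable,

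$$
\rho=-2,\qquad \delta=-\frac{2X_{12}X_{21}}{X_{11}}\,\partial_1,\qquad \operatorname{div}\delta=\frac{2X_{12}X_{21}}{X_{11}} .
$$

Formula (7) gives the Schur complement $z_4=X_{22}-X_{12}X_{21}/X_{11}$. For $P=(\det)$, the same calculation gives $z_4=0$.

**Remark (no torus is needed when $P=0$).** Assume only (H1) and $[\alpha_i,\delta_i]=\rho_i\delta_i$ with $\rho_i\in K^\times$. This relation says exactly that $\alpha_i$ extends to a Poisson derivation $E_i$ of $F_i$ with $E_iX_i=\rho_iX_i$. Put $e_{ii}=\rho_i$ and $e_{ij}=\lambda_{ij}$ for $j<i$, and require the middle condition of (1) only for $k\ge i$.

Any elements $z_j\in X_j+F_{j-1}$ are now algebraically independent, so we may take $\partial_j=z_j\,\partial/\partial z_j$ in Step 2. Step 3 then applies unchanged inside $F_i$, with $k\ge i$. Hence $\operatorname{Frac}A$ is the Poisson affine field defined by $(\lambda_{ij})$. This recovers [LL1, Theorem 3.3(1)] over any field, again without higher derivations or local nilpotence.

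## References

[GL] K. R. Goodearl and S. Launois, *The Dixmier–Moeglin equivalence and a Gel'fand–Kirillov problem for Poisson polynomial algebras*, Bull. Soc. Math. France 139 (2011), 1–39; arXiv:0705.3486.

[GY] K. R. Goodearl and M. T. Yakimov, *Cluster algebra structures on Poisson nilpotent algebras*, Mem. Amer. Math. Soc. 290 (2023); arXiv:1801.01963.

[J] D. A. Jordan, *Skew derivations of quantum tori and quantum affine spaces*, arXiv:2405.10848.

[La] S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.

[LL1] S. Launois and C. Lecoutre, *A quadratic Poisson Gel'fand–Kirillov problem in prime characteristic*, Trans. Amer. Math. Soc. 368 (2016), 755–785; arXiv:1302.2046.

[LL2] S. Launois and C. Lecoutre, *Poisson deleting derivations algorithm and Poisson spectrum*, arXiv:1409.4604.

[LPV] C. Laurent-Gengoux, A. Pichereau and P. Vanhaecke, *Poisson Structures*, Springer, 2013.

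[Oh] S.-Q. Oh, *Poisson polynomial rings*, Comm. Algebra 34 (2006), 1265–1277.

Statements and numbering from [GL] and [LL1] refer to the arXiv versions.
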